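# Exact on-line simulation of fractional Brownian motion and multifractal random walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an exact on-line algorithm for fractional Brownian motion with any Hurst index. It generates $n$ steps in $O(n)$ expected operations and does not need to know $n$ in advance. Between steps it retains only a list of integers, which can be written in $O(\log n)$ bits on average. Both orders are optimal. The same method simulates the lognormal multifractal random walk exactly, at fixed resolution, throughout its scaling range. Pseudo-code is given.

In addition, we answer a question of Decrouez and Jones. With nonconstant i.i.d. weights, their multifractal embedded branching process with a random start does not have stationary increments.

## 1. Introduction

A centred Gaussian sequence $X$ with stationary increments and $X_0=0$ is determined by its variogram
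$$V(k)=\mathbb E(X_k-X_0)^2 .$$
The choice $V(k)=|k|^{2H}$, $0<H<1$, gives fractional Brownian motion (fBm) at integer times, the standard monofractal model. At the boundary $H=0$ the variogram becomes logarithmic. Using the exponential of such a sequence as the volatility of a random walk gives the lognormal multifractal random walk (MRW) [2, 3], the standard multifractal model with stationary increments.

A simulation is on-line if it produces $X_1,X_2,\dots$ in turn, carrying a state from each step to the next. For fBm with $H\ne1/2$, the conditional law of $X_{n+1}$ involves all earlier values, and the exact methods we know of store them all. Hosking's recursion [13] is on-line but spends order $n$ operations on step $n$. Circulant embedding [10, 21] uses $O(n\log n)$ operations and order $n$ storage, with $n$ fixed in advance. Methods with small memory alter the law. They truncate a midpoint displacement scheme [19] or a wavelet expansion [1], or use a finite sum of Markov processes [4, 7, 18].

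Another response is to change the model. Examples are $M/G/\infty$ processes [9], the Markov multifractals of Calvet and Fisher [6], and the embedded branching processes of Jones [14]. Decrouez and Jones [11] extended the last of these to multifractal embedded branching processes (MEBP), which can be simulated on-line with $O(n\log n)$ operations and $O(\log n)$ storage. They left open whether an MEBP with a randomized starting point has stationary increments.

We show that no change of model is needed. For every $H$, fBm can be simulated exactly and on-line in $O(n)$ expected operations, with a state of $O(\log n)$ bits on average (Theorem 4.1). Up to a constant factor, this is the memory needed to record the position of a simple random walk. It cannot be reduced, even if for $H\neq 1/2$ the algorithm is told its exact position for free (Theorem 4.2). To our knowledge, no exact method with $o(n)$ storage or $o(n\log n)$ operations was known. The result covers a general class of power-law spectra, and extends to the MRW (Theorem 5.1). We also show that the question of [11] has a negative answer (Theorem 6.1).

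The construction has three parts.

- The process is written as a pyramid of sequences on dyadic scales, as in [1, 5], with a nondegenerate short-memory noise at every scale. Coarse scales are added only when needed, an idea we take from [11, 14].
- Each small covariance left over by truncation is carried by a pair of variables which, with high probability, can be taken to be independent. Only the exceptional pairs are stored, and they form an infinite-server queue. This is related to Nummelin's splitting [20] and to Kalikow's decomposition [8, 15].
- A real number that will later be added to Gaussian noise is replaced, without error, by a dyadic interval. This device is due in essence to Li and El Gamal [16].

Our results concern orders of growth. The constants are large, and we do not claim to beat the fast Fourier transform at practical sample sizes.

Section 2 constructs the pyramid and Section 3 the devices for storing it. Section 4 gives the algorithm and the lower bound. The MRW is treated in Section 5 and the MEBP in Section 6.

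## 2. Fractional Brownian motion and the pyramid

We count operations as in Devroye [12]. One unit is charged for an arithmetic operation, a comparison, an evaluation of $\exp$, $\log$, square root or integer part, or a uniform random draw. An algorithm may use finitely many constants depending on the target law. The constants $C$, and those in $O(\cdot)$, depend only on that law.

For a finitely supported real sequence $a$, put $\hat a(\lambda)=\sum_k a_ke^{ik\lambda}$. A centred Gaussian sequence $(Z_k)_{k\in\mathbb Z}$ has *spectral density* $f$ if
$$\operatorname{Var}\sum_k a_kZ_k=\frac1{2\pi}\int_{-\pi}^{\pi}|\hat a|^2f\,d\lambda\qquad\text{whenever }\sum_ka_k=0 .$$
This variance also equals $-\frac12\sum_{k,l}a_ka_lV(k-l)$.

**Assumption 2.1.** The function $f$ is even and $2\pi$-periodic, and is positive and smooth off $2\pi\mathbb Z$. Near $0$,
$$f(\lambda)=|\lambda|^{-1-2H}c(\lambda)+h(\lambda),$$
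where $0\le H<1$, the functions $c$ and $h$ are smooth and even, and $c(0)>0$. The variogram can be evaluated in $O(1)$ operations.

This holds for fBm, whose spectral density is
$$f(\lambda)=\Gamma(2H+1)\sin(\pi H)\sum_{m\in\mathbb Z}|\lambda+2\pi m|^{-1-2H}.\tag{2.1}$$

Call a symmetric matrix $R$, indexed by $\mathbb Z$ or by the positive integers, *regular* if

- $R\ge\delta I$ for some $\delta>0$;
- $|R_{kl}|\le C(1+|k-l|)^{-6}$;
- each entry can be computed in $O(1)$ operations.

**Theorem 2.1.** *Under Assumption 2.1 there are a trigonometric polynomial $t$ with $0\le t<f$, a filter $u_0,\dots,u_{2L}$, and regular matrices $R^0,R^1$ with the following properties. The operator*
$$(UZ)_k=\sum_iu_{k-2i}Z_i$$
*preserves constant sequences. Put $\tilde f=f-t$, let $Z$ have spectral density $4^H\tilde f$, and let $\xi$ be an independent centred Gaussian sequence. Then $UZ+\xi$ has spectral density $\tilde f$ if $\xi$ has covariance $R^1$, and spectral density $f$ if $\xi$ has covariance $R^0$.*

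*Proof.* **Step 1.** Fix $t_*>\max(h(0),0)$ and let $t(\lambda)=t_*\cos^{2p}(\lambda/2)$. Since $f$ is bounded below and tends to infinity at $0$, we have $t<f$ for large $p$. Put $\tilde h=h-t$, so that $\tilde h(0)<0$.

Let $F(\lambda)=2^{1+2H}\tilde f(2\lambda)$, which has period $\pi$. For an even $2\pi$-periodic function $g$, define
$$r_1(\lambda)=\tilde f(\lambda)-F(\lambda)g(\lambda)^2,\qquad r_2(\lambda)=-F(\lambda)g(\lambda)g(\lambda+\pi),$$
$$\mathcal R_g(\lambda)=\begin{pmatrix}r_1(\lambda)&r_2(\lambda)\\ r_2(\lambda)&r_1(\lambda+\pi)\end{pmatrix}.$$
Near $0$ the singular terms cancel in
$$\tilde f(\lambda)-F(\lambda)\frac{c(\lambda)}{c(2\lambda)}=\tilde h(\lambda)-2^{1+2H}\tilde h(2\lambda)\frac{c(\lambda)}{c(2\lambda)},$$
and the right side tends to $(1-2^{1+2H})\tilde h(0)>0$.

Let $g_0=\chi(\lambda)(c(\lambda)/c(2\lambda))^{1/2}$, where $0\le\chi\le1$ is a smooth even cutoff that equals $1$ near $0$ and has sufficiently small support. Then $\mathcal R_{g_0}$ is diagonal, and $\mathcal R_{g_0}\ge2\delta I$ on $0<|\lambda|\le\pi/2$ for some $\delta>0$.

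**Step 2.** By Hermite interpolation in $\cos\lambda$, there is an even trigonometric polynomial $g_1$ such that $g_0-g_1$ vanishes to order $10$ at $0$ and at $\pi$. Approximate the continuous even function $(g_0-g_1)/\sin^{10}\lambda$ uniformly by even trigonometric polynomials. For any $\varepsilon>0$ this gives an even trigonometric polynomial $g$ with
$$|g-g_0|\le\varepsilon\sin^{10}\lambda .$$
Since $F\sin^{10}\lambda$ is bounded, $\mathcal R_g\ge\delta I$ when $\varepsilon$ is small. Fix such a $g$.

Near $0$ and $\pi$, each of $r_1$ and $r_2$ is a smooth function plus $|\lambda|^{-1-2H}$, or $|\lambda-\pi|^{-1-2H}$, times a smooth function vanishing to order $10$. Hence $r_1$ and $r_2$ are of class $C^7$ on the circle.

**Step 3.** Write $g(\lambda)=\sum_{|k|\le L}g_ke^{ik\lambda}$ with $L$ even, and put $u_k=2g_{k-L}$. As $g(0)=1$ and $g(\pi)=0$, the operator $U$ preserves constants. Define
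$$R^1_{kl}=\frac1{2\pi}\int_{-\pi}^\pi e^{i(l-k)\lambda}\bigl(r_1(\lambda)+(-1)^lr_2(\lambda)\bigr)\,d\lambda .$$
This matrix is real and symmetric, and it has the required decay because $r_1,r_2\in C^7$. With $\mathbf a=(\hat a(\lambda),\hat a(\lambda+\pi))^T$,
$$\sum_{k,l}a_ka_lR^1_{kl}=\frac1{2\pi}\int_{-\pi/2}^{\pi/2}\mathbf a^*\mathcal R_g\mathbf a\,d\lambda\ \ge\ \delta\sum_ka_k^2 .\tag{2.2}$$

If $a$ has zero sum, then so does $b=U^Ta$, and
$$|\hat b(2\lambda)|=|\hat a(\lambda)g(\lambda)+\hat a(\lambda+\pi)g(\lambda+\pi)|.$$
Therefore
$$\operatorname{Var}\sum_k a_k(UZ)_k=\frac1{2\pi}\int_{-\pi/2}^{\pi/2}F(\lambda)\,|\hat a(\lambda)g(\lambda)+\hat a(\lambda+\pi)g(\lambda+\pi)|^2\,d\lambda .$$
Adding (2.2) gives $\frac1{2\pi}\int_{-\pi}^\pi|\hat a|^2\tilde f$, as required. For the second assertion take $R^0_{kl}=R^1_{kl}+t_{k-l}$, where the $t_k$ are the Fourier coefficients of $t$.

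It remains to compute the entries. The variogram of $\tilde f$ is $\tilde V(k)=V(k)-2t_0+2t_k$. Two symmetric matrices whose quadratic forms agree on zero-sum vectors differ by a matrix of the form $v_k+v_l$. Hence
$$R^1_{kl}=-\tfrac12\tilde V(k-l)+\tfrac12\,4^H\sum_{i,i'}u_{k-2i}u_{l-2i'}\tilde V(i-i')+v_k+v_l .\tag{2.3}$$
All the other terms are invariant under $(k,l)\mapsto(k+2,l+2)$, so $v$ has period $2$. Its two values are constants of the algorithm, fixed by the condition that $R^1_{kl}\to0$ as $|k-l|\to\infty$. ∎

### 2.1. The spine

Let $H>0$ and fix a height $J\ge1$. Let $Z^J$ have spectral density $4^{JH}\tilde f$, and put
$$Z^j=UZ^{j+1}+2^{jH}\xi^j,\qquad 0\le j<J.\tag{2.4}$$
The $\xi^j$ are independent of each other and of $Z^J$, with covariance $R^0$ for $j=0$ and $R^1$ otherwise. Subtract $Z^0_0$ from every value, which preserves (2.4). By Theorem 2.1, $Z^0$ is now the target sequence $X$.

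We call $Z^j_k$ the value of *node* $(j,k)$. In (2.4) it involves only those $Z^{j+1}_i$ with $k/2-L\le i\le k/2$. Let $\mathcal I=\{-2L,\dots,0\}$ and $S^j=(Z^j_k)_{k\in\mathcal I}$. These blocks form the *spine*, and they satisfy the closed recursion
$$S^j=US^{j+1}+2^{jH}\xi^j_{\mathcal I}.$$
The next lemma allows us to generate the spine upwards, without knowing $J$.

**Lemma 2.1.** *We have $S^{j+1}=\Lambda S^j+2^{jH}\eta^j$, where $\eta^j$ is a nondegenerate centred Gaussian vector independent of $S^0,\dots,S^j$. The matrix $\Lambda$ and the law of $\eta^j$ do not depend on $J$, and are the same for all $j\ge1$. Moreover, $\mathbb E|S^j|^2=O(4^{jH})$.*

*Proof.* Let $D=S^j-Z^j_0\mathbf 1$, with its zero coordinate omitted, and let $D'=S^{j+1}-Z^j_0\mathbf 1$. The pair $(D,D')$ is an invertible linear image of $\xi^j_{\mathcal I}$ and the increments of $S^{j+1}$. So it is nondegenerate and independent of $\xi^0,\dots,\xi^{j-1}$. After division by $2^{jH}$, its law is the same for all $j\ge1$.

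The blocks $S^0,\dots,S^j$ are functions of $D$ and $\xi^0,\dots,\xi^{j-1}$. Regressing $D'$ on $D$ therefore gives the recursion. Finally, $Z^{j+1}_0-Z^j_0$ and $D$ are $O(2^{jH})$ in $L^2$, and $Z^0_0=0$. Summing a geometric series gives the last claim. ∎

Write $R$ for the covariance of $\xi^j$, and for $k,l\ge1$ put
$$b_k=R_{k\mathcal I}R_{\mathcal{II}}^{-1},\qquad \bar R_{kl}=R_{kl}-R_{k\mathcal I}R_{\mathcal{II}}^{-1}R_{\mathcal Il}.$$
Given the spine, the sequences $(\xi^j_k)_{k\ge1}$ are independent and Gaussian, with means $b_k\cdot\xi^j_{\mathcal I}$ and covariance $\bar R$.

We have $|b_k|\le Ck^{-6}$. A Schur complement inherits the lower bound $\delta I$, and $kl\ge1+|k-l|$, so $\bar R$ is regular. The objects $\Lambda$, $b_k$ and $\bar R$ each have one version for $j=0$ and one for $j\ge1$. We suppress this in the notation.

## 3. From Gaussian variables to tokens

We first separate a regular matrix into a finite moving average and a nearly white remainder.

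**Lemma 3.1.** *Let $R\ge\delta I$ be regular and let $\varepsilon>0$. There is a symmetric banded matrix $A$, with entries computable in $O(1)$ operations, such that $E=R-A^2$ satisfies*
$$\bigl|E_{kl}-\tfrac\delta2\mathbf 1_{k=l}\bigr|\le\varepsilon(1+|k-l|)^{-5}.$$

*Proof.* Let $R'$ be $R$ truncated to the band $|k-l|\le b$. Then $|R_{kl}-R'_{kl}|\le Cb^{-1}(1+|k-l|)^{-5}$. Choose $b$ so that $C/b\le\varepsilon/2$ and $\|R-R'\|\le\delta/4$.

The spectrum of $B=R'-\frac\delta2I$ lies in a compact subinterval of $(0,\infty)$. There the binomial series gives polynomials $P_r$ of degree $r$ that converge geometrically to $\sqrt x$. With $A=P_r(B)$, the matrix $B-A^2$ has bandwidth at most $2rb$ and norm at most $Ce^{-\gamma r}$, for some $\gamma>0$. Choose $r$ so that $Ce^{-\gamma r}(1+2rb)^5\le\varepsilon/2$. ∎

The remainder cannot be dropped without changing the law. The next lemma shows that each of its terms can be dropped with high probability, provided that we compensate on the remaining event. Let $\phi$ and $\psi$ be the densities of $N(0,I)$ and $N(0,2I)$.

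**Lemma 3.2.** *In dimension one or two, let $\nu$ be the density of $N(\mu,\Sigma)$. Suppose that $0<\varepsilon\le1/25$, that $|\mu|\le\varepsilon$, and that $(1+\varepsilon/2)I\le\Sigma\le(1+2\varepsilon)I$. For $3\varepsilon\le q\le1$ we have*
$$\nu=(1-q)\phi+qQ,$$
*where $Q$ is a probability density and $Q\le C\psi$ for an absolute constant $C$. In particular, $Q$ can be sampled by rejection in $O(1)$ expected operations.*

*Proof.* Completing the square gives
$$\inf\frac\nu\phi=(\det\Sigma)^{-1/2}\exp\bigl(-\tfrac12\mu^T(\Sigma-I)^{-1}\mu\bigr)\ge\frac{e^{-\varepsilon}}{1+2\varepsilon}\ge1-3\varepsilon .$$
So $Q=\phi+(\nu-\phi)/q$ is nonnegative. Differentiating the Gaussian density along the segment from $(0,I)$ to $(\mu,\Sigma)$ gives $|\nu-\phi|\le C\varepsilon\psi$, and the upper bound follows. ∎

We shall need infinitely many such choices at once. Take the points $\Gamma_i$ of a unit rate Poisson process on $(0,1]$, and call the set $\{\lfloor\Gamma_i^{-1/2}\rfloor\}$ a set of *marks*. It is generated in $O(1)$ expected operations. It contains each $m\ge1$ independently, with probability
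$$q_m=1-\exp\bigl((m+1)^{-2}-m^{-2}\bigr),\qquad \tfrac18m^{-3}\le q_m\le2m^{-3}.\tag{3.1}$$

Finally we remove real numbers from the state.

**Lemma 3.3.** *Given $z\in\mathbb R$ and $s>0$, one can generate in $O(1)$ expected operations a pair of integers $(i,r)$, called a token, such that*
$$s\,2^{-r}(i+\Theta)\sim N(z,s^2)$$
*for an independent uniform variable $\Theta$ on $(0,1)$. If $z_0$ is known to the decoder, the token can be encoded in $O(1+\log(1+|z-z_0|/s))$ bits on average.*

*Proof.* We may take $s=1$. Let $\varrho$ be the length of a standard Gaussian vector in $\mathbb R^3$, and let $Y$ be uniform on $(z-\varrho,z+\varrho)$. By Archimedes' theorem, $Y\sim N(z,1)$.

The maximal dyadic subintervals of length at most $1$ partition $(z-\varrho,z+\varrho)$. Let $[i2^{-r},(i+1)2^{-r})$ be the one containing $Y$. Given the token, $Y$ is uniform on this interval, which proves the first claim.

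If $r>p$, then $Y$ is within $2^{-p}$ of an endpoint. So $\mathbb P(r>p)\le2^{-p}\,\mathbb E\varrho^{-1}$, and the search for $r$ has bounded expected length. Use a prefix-free code in which an integer $x$ has length $O(\log(2+|x|))$. Encode $r$ and $i-\lfloor2^rz_0\rfloor$. The latter is at most $2^r(\varrho+|z-z_0|)+1$ in absolute value. ∎

To *open* a token is to draw $s2^{-r}(i+\Theta)$. This does not require $z$.

## 4. On-line simulation

**Definition 4.1.** An *on-line sampler* computes, at step $n$, an output $X_n$ and a state $\Sigma_n$ from $n$, $\Sigma_{n-1}$ and fresh random variables. The state is a finite list of integers.

Let $2^{e(n)}$ be the largest power of two dividing $n$.

**Theorem 4.1.** *Let $X$, with $X_0=0$, have a spectral density satisfying Assumption 2.1 with $H>0$. In particular, $X$ may be fBm with any $H\in(0,1)$. There is an on-line sampler whose output has exactly the law of $(X_n)_{n\ge1}$, and such that:*

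1. *Step $n$ takes $O(1+e(n))$ expected operations, so the first $n$ steps take $O(n)$.*
2. *For $n\ge2$, the state $\Sigma_n$ has $O(\log n)$ entries on average, and can be encoded in $O(\log n)$ bits on average.*

Node $(j,k)$, $k\ge1$, will be generated at time $2^jk$, with coarser levels first. The block $S^{j+1}$ will be generated at time $2^j$. Thus every node is generated after all the values on which it depends.

Let $\delta$ be a common lower bound for $R^0$ and $R^1$, and put
$$\theta=\frac\delta{100},\qquad w_m=\frac\theta{m^2},\qquad d_m=\frac\theta{100}\Bigl(\frac1{m^4}-\frac1{(m+1)^4}\Bigr).$$
Apply Lemma 3.1 to $\bar R$ with $\varepsilon=\theta/50$, and let $\beta$ bound the bandwidth of $A$. Then
$$E_{kk}\ge49\theta,\qquad |E_{kl}|\le\tfrac12d_{|k-l|}\quad(k\ne l),\qquad \frac{d_m}{w_m}\le\frac1{25m^3}\le\frac{q_m}3 .\tag{4.1}$$
By Section 2.1, for $k\ge1$ we may write
$$2^{-jH}Z^j_k=\sum_i2^{-jH}u_{k-2i}Z^{j+1}_i+\sum_lA_{kl}\epsilon^j_l+\mu^{j,1}_k+\mu^{j,2}_k+\zeta^j_k ,\tag{4.2}$$
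where
$$\mu^{j,1}_k=2^{-jH}b_k\cdot S^j,\qquad \mu^{j,2}_k=-2^{-jH}b_k\cdot US^{j+1}.$$
Here the $\epsilon^j_l$ are standard normal and $\zeta^j$ is centred Gaussian with covariance $E$. These variables are independent of each other and of the spine.

The terms of the two sums in (4.2) are called *messages*. A node receives at most $L+2\beta+2$ of them. Fix $\sigma>0$ such that $(L+2\beta+2)\sigma^2\le25\theta$ and $\sigma^2I\le\operatorname{Cov}\eta^j$.

We realize the last three terms of (4.2) using *channels* of two kinds, which are independent given the spine.

- For $1\le k<l$, a *bond* of index $m=l-k$ is a centred Gaussian pair, with variances $w_m+d_m$ and covariance $E_{kl}$. One coordinate is added to node $k$ and the other to node $l$.
- For $k\ge1$ and $p=1,2$, a *spine channel* of index $m=k$ adds a $N(\mu^{j,p}_k,w_m+d_m)$ variable to node $k$.

Each node also receives independent *own noise* of variance $E_{kk}-\sum(w_m+d_m)$, where the sum is over its channels. This reproduces (4.2).

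Each index occurs at most four times at a node, so $\sum(2w_m+d_m)\le14\theta$. By (4.1), the own noise is therefore large enough to contain a spare $N(0,w_m)$ variable for each channel, and a spare $N(0,\sigma^2)$ variable for each message.

Apply Lemma 3.2 to a channel of index $m$, divided by $\sqrt{w_m}$, with $\varepsilon=d_m/w_m$ and $q=q_m$. With probability $1-q_m$ the channel is *inactive*, and its coordinates are independent $N(0,w_m)$ variables. Otherwise it is *active*, and has law $Q$ scaled by $\sqrt{w_m}$.

For bonds the hypotheses of the lemma follow from (4.1). For a spine channel we also need $|\mu^{j,p}_k|\le d_k/\sqrt{w_k}$. The right side has order $k^{-4}$ and $|b_k|\le Ck^{-6}$. So this holds for
$$k>k_0:=\lceil C2^{-jH}|S|\rceil,$$
where $S$ is the block defining the mean. Spine channels with $k\le k_0$ are declared active and keep their Gaussian law.

Inactive channels will never be generated. They are merged with the unused own noise into one Gaussian variable, of variance
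$$\tau^2=E_{kk}-D_k-\sum_{\text{active channels}}w_m-\sum_{\text{tokens received}}s^2 .\tag{4.3}$$
Here $D_k$ is the sum of $d_m$ over all channels at the node. This series telescopes, giving $D_k=\frac\theta{100}(2-k^{-4})+2d_k$.

### 4.1. Pseudo-code

The state consists of one list of tokens for each level. `Send(z, s)` makes the token of Lemma 3.3 and stores it with its destination and origin. Every use of `Marks` or `Normal` is a fresh draw.

```
Procedure Node(j, k)
    For each l <= k + beta whose eps_l has not been drawn at level j
        Draw eps_l
        Send(A[k',l] eps_l, sigma) to each (j, k') with k' >= 1, |k' - l| <= beta
    y = 0,  tau2 = E[k,k] - D_k
    For each m in Marks
        Draw (Y, Y') from the active law of the bond {k, k + m}
        y = y + Y,  tau2 = tau2 - w_m
        Send(Y', sqrt(w_m)) to (j, k + m)
    For each token addressed to (j, k)
        Open it, add the result to y, and delete it
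        Reduce tau2 by sigma^2 (message) or 2 w_m (channel of index m)
    Z[j,k] = 2^(jH) (y + sqrt(tau2) Normal)
    If j > 0
        Send(2^(-(j-1)H) u[k'-2k] Z[j,k], sigma) to each (j-1, k')
            with 2k <= k' <= 2k + 2L
End Procedure

Procedure Expand(j)
    If j = 0
        Draw S^0 from its Gaussian law, with Z[0,0] = 0
    Else
        Open and delete the tokens addressed to S^j, giving a vector y
        Draw a Gaussian vector y' with covariance Cov(eta^(j-1)) - sigma^2 I
        S^j = 2^((j-1)H) (y + y')
        Send the messages from S^j to the nodes (j-1, k), k >= 1, as in Node
    Send each coordinate of 2^(-jH) Lambda S^j to S^(j+1), with s = sigma
    For the means mu^(j,1) and, if j > 0, the means mu^(j-1,2)
        For each k <= k_0, and each k > k_0 in Marks
            Draw spine channel k from its active law
            Send it to node k of its level, with s = sqrt(w_k)
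End Procedure

Procedure Simulate(n)          # Expand(0) is run once beforehand
    If n = 2^j for some j, Expand(j + 1)
    For j = e(n), e(n) - 1, ..., 0
        Node(j, n / 2^j)
    Output Z[0,n]
End Procedure
```

*Proof of exactness.* Consider an ideal sampler that draws every message and channel when its source is generated, and forms each node from its incoming terms and own noise. For outputs up to time $n$, compare it with the pyramid of any height $J$ with $2^J>n$. By Lemma 2.1 and (4.2), these outputs have the law of $X_1,\dots,X_n$.

Three changes turn the ideal sampler into the pseudo-code. None of them alters the joint law of the nodes.

1. Each channel is drawn by first deciding whether it is active. By (3.1), the marks give these decisions the correct joint law. Given the decisions, the inactive coordinates are independent centred Gaussian variables, independent of their sources and of all other noise. So they can be drawn at the receiving node and merged with its own noise.
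2. The spare noise reserved for a message or an active channel is added when that term is sent. The variance left at the node is (4.3), which is nonnegative by the noise budget above.
3. Each term sent is now a known number plus independent Gaussian noise, and it is used once, by its receiving node. By Lemma 3.3 it can be stored as a token and opened on arrival.

The last two changes apply in the same way to the recursion of Lemma 2.1. ∎

### 4.2. Efficiency

*Proof of 1.* At any time, the expected length of the list at each level is bounded. Indeed:

- the number of pending messages is bounded;
- at most $m$ bonds of index $m$ can be pending, so the expected number of bond tokens is at most $\sum_m mq_m<\infty$;
- each of the two families of spine channels contributes at most $k_0+\sum_kq_k$ tokens in conditional mean, and $k_0$ has bounded moments by Lemma 2.1.

A call of `Node` or `Expand` scans a bounded number of lists. It also makes a bounded expected number of matrix evaluations and of draws from Lemmas 3.2 and 3.3. So it takes $O(1)$ expected operations. Step $n$ makes at most $e(n)+2$ calls, and $\sum_{i\le n}e(i)\le n$. ∎

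*Proof of 2.* At time $n$ only the levels $j\le J=\lfloor\log_2n\rfloor+1$ are in use, together with the tokens for the next spine block. This bounds the number of entries.

For the encoding, also keep the integers
$$\kappa_j=\bigl\lfloor2^{-jH}Z^j_{\lfloor n/2^j\rfloor}\bigr\rfloor,\qquad j\le J.$$
By Lemma 2.1, $\kappa_J$ is bounded in $L^2$. So is $\kappa_j-2^H\kappa_{j+1}$, by (2.4) and because $U$ preserves constants. Hence all the $\kappa_j$ together take $O(J)$ bits on average.

A pending message from $Z^{j+1}_i$ has $i$ within $L+1$ of the current index at level $j+1$. Its value therefore differs from $z_0=2^Hu_{k-2i}\kappa_{j+1}$ by $O(1)$ in $L^2$. For all other tokens take $z_0=0$. Then $z/s$ has bounded moments, by Lemma 2.1 and the bound $Q\le C\psi$. For spine channels with $k\le k_0$, its conditional mean absolute value is $O(1+k_0)$.

Record addresses relative to the current index at each level. A channel of index $m$ then needs $O(\log(1+m))$ address bits. We have
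$$\sum_m mq_m\log(1+m)<\infty,$$
and $\mathbb E[k_0\log(2+k_0)]$ is bounded. By Lemma 3.3, each list takes $O(1)$ bits on average. This completes the proof of Theorem 4.1. ∎

### 4.3. A lower bound

The bound on operations is clearly optimal. For memory, recall that the mean length of a prefix-free encoding of $\Sigma_n$ is at least its entropy $\operatorname{Ent}(\Sigma_n)$.

**Theorem 4.2.** *Every exact on-line sampler of fBm has $\operatorname{Ent}(\Sigma_n)\ge H\log_2n$. If $H\ne1/2$, then $\operatorname{Ent}(\Sigma_n)\ge\gamma\log n-C$ for some $\gamma>0$, even if each step is also given the previous output as an exact real number.*

*Proof.* The past and future are independent given $\Sigma_n$. So $\operatorname{Ent}(\Sigma_n)$ is at least the mutual information of $X_n$ and $X_{n+1}$. This equals
$$\tfrac12\log_2\frac{\operatorname{Var}X_{n+1}}{\operatorname{Var}(X_{n+1}\mid X_n)}\ge H\log_2n .$$

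For the second claim, define vectors $P$ and $F$ by
$$P_j=2^{-jH}(X_n-X_{n-2^j}),\qquad F_j=2^{-jH}(X_{n+2^j}-X_n),\qquad 0\le j<\log_2n .$$
They are independent given $(\Sigma_n,X_n)$. So $\operatorname{Ent}(\Sigma_n)$ is at least their conditional mutual information given $X_n$.

The covariance matrices of $P$ and of $F$ have entries $O(2^{-|j-j'|\min(H,1-H)})$, and hence bounded norm. Their cross-covariance matrix has diagonal entries $2^{2H-1}-1\ne0$. Conditioning on $X_n$ decreases the first two matrices, and changes the third by a rank one matrix of bounded norm. The conditional cross-covariance thus has squared Hilbert–Schmidt norm at least $\gamma'\log n-C$, for some $\gamma'>0$.

Up to a constant factor, the same bound holds for $\sum_i\rho_i^2$, where the $\rho_i$ are the conditional canonical correlations. The conditional mutual information is $-\frac12\sum_i\log_2(1-\rho_i^2)$, which is at least $\frac12\sum_i\rho_i^2$. ∎

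## 5. Multifractal random walks

At unit resolution and integral scale $T$, the log-volatility of the MRW [3] is the centred Gaussian sequence $\omega$ with
$$\operatorname{Var}\omega_k=\log T+1,\qquad \operatorname{Cov}(\omega_k,\omega_l)=\log\frac T{|k-l|}\quad(1\le|k-l|\le T).$$
The walk is proportional to $\sum_{k\le n}e^{\gamma\omega_k}(B_k-B_{k-1})$, where $\gamma>0$ and $B$ is an independent Brownian motion. Taking $B$ to be fBm gives the fractional version [17]. The walk has stationary increments, and its scaling range consists of the lags up to $T$.

**Theorem 5.1.** *For all large integers $T$, there is an exact on-line sampler of $\omega_1,\dots,\omega_T$. Its first $n$ steps take $O(n+\log T)$ expected operations, and its state takes $O(\log T)$ bits on average. The constants do not depend on $T$.*

Running this sampler beside that of Theorem 4.1, with two real registers for $B$ and the running sum, simulates either walk exactly up to time $T$.

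*Proof.* **Step 1.** On this range the variogram of $\omega$ is $V(k)=2\log|k|+2$ for $k\ne0$. Differentiating (2.1) at $H=0$, and adding unit white noise, shows that $V$ has the spectral density
$$f(2\pi x)=1-\gamma_E-\log2\pi-\tfrac12\Psi(x)-\tfrac12\Psi(1-x),\qquad0<x<1 .$$
Here $\Psi$ is the digamma function and $\gamma_E$ is Euler's constant. The minimum is $f(\pi)=1-\log(\pi/2)>0$, and $f-\pi/|\lambda|$ is smooth near $0$. So Assumption 2.1 holds with $H=0$, and Theorem 2.1 applies.

For $M>0$ put $K_M(k)=\log M+1-\frac12V(k)-t_k$. We claim that
$$R^1_{kl}=K_{2M}(k-l)-\sum_{i,i'}u_{k-2i}u_{l-2i'}K_M(i-i').\tag{5.1}$$
By (2.3), the two sides differ by $v_k+v_l$ for some $v$ of period $2$. Both tend to zero as $|k-l|\to\infty$, because the weights sum to one and $i-i'=(k-l)/2+O(1)$. Hence $v=0$.

**Step 2.** We show that $K_M$ is a covariance on the integers in $[-2L,M]$ when $M$ is large. Put $M'=M+2L$ and
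$$\Phi(k)=\int_1^{M'}(1-|k|/\ell)_+\,\frac{d\ell}\ell .$$
For integers $|k|\le M'$,
$$K_M(k)=\bigl[\Phi(k)-t_k\bigr]+\Bigl[\frac12-\frac{|k|}{M'}\Bigr]+\Bigl[\frac12-\log\frac{M'}M\Bigr].$$
The last bracket is nonnegative for $M\ge4L$. The middle bracket is the covariance of $2^{-1/2}\operatorname{sgn}(k-\Theta)$, with $\Theta$ uniform on $[-2L,M]$.

For the first bracket, the Fourier series of $(1-|k|/\ell)_+$ lies between $0$ and $1/(\ell\sin^2(\lambda/2))$. So the Fourier series of $\Phi$ increases with $M'$. It converges to $f$ locally uniformly off $0$, and to infinity at $0$. Since $t<f$, compactness shows that it exceeds $t$ everywhere for large $M'$. This proves the claim for all $M\ge M_0$, say.

**Step 3.** Choose $J\ge1$ with $M=T/2^J\in[M_0,2M_0)$. At time $0$, draw the boundedly many values $Z^J_k$, $-2L\le k\le M$, with covariance $K_M$. Define the lower levels by (2.4), without subtracting $Z^0_0$. By (5.1), $Z^j$ has covariance $K_{T/2^j}$ on $[-2L,T/2^j]$ for $j\ge1$, and $Z^0$ has the covariance of $\omega$.

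Generate the blocks $S^{J-1},\dots,S^0$ downwards at time $0$. Send all the messages from these blocks and from level $J$. Draw the active spine channels, with $\mu^{j,1}_k=b_k\cdot\xi^j_{\mathcal I}$ and $\mu^{j,2}_k=0$. This takes $O(J)$ expected operations.

After that, run `Node` at the levels below $J$, and omit `Expand`. The proofs in Section 4 still apply, because $\xi^j_{\mathcal I}$ and the values at level $J$ have bounded variance. ∎

## 6. MEBP processes with a random start

We recall the construction in [11, Sections 3 and 5]. A crossing of size $2^n$ splits into at least two crossings of size $2^{n-1}$, and so on. These form a Galton–Watson tree $\Upsilon$ with positive weights on its branches. Let $\mathbf P$ be its law, and let $\rho_{\mathbf i}$ be the product of the weights leading to the vertex $\mathbf i$.

We consider the case where the number of subcrossings has the same law for both orientations, and the weights are i.i.d. and independent of the tree. The cascade measure $\nu$ gives mass $\rho_{\mathbf i}\mathcal W_{\mathbf i}$ to the lines of descent through $\mathbf i$. Its total mass $\mathcal W$ has mean one. The size-biased law of a tree with a distinguished line $\mathbf x$ is
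$$\tilde{\mathbf P}(d\Upsilon,d\mathbf x)=\nu(d\mathbf x)\,\mathbf P(d\Upsilon).$$

Under Assumptions 2.1, 3.1 and 5.1 of [11], the process with a random start, $\tilde Y$, is defined on $\mathbb R$. It makes arbitrarily large crossings on both sides of $0$. For every $n$, the crossing of size $2^n$ containing time $0$, together with the line of descent $\mathbf x$ of that time, has law $\tilde{\mathbf P}$. Its subcrossing $\mathbf i$ has duration $\rho_{\mathbf i}\mathcal W_{\mathbf i}/\rho_{\mathbf x|n}$, where $\mathbf x|n$ is the vertex of $\mathbf x$ in generation $n$.

**Theorem 6.1.** *In this setting, if the weights are not almost surely constant, then $\tilde Y$ does not have stationary increments.*

*Proof.* Suppose that it does. Let $\ell(s)$ be the length of the largest interval around $s$ on which $|\tilde Y-\tilde Y(s)|\le2$. Then $\ell$ is a finite stationary process.

Choose $s_n$ uniformly in the crossing of size $2^n$ containing $0$. Then
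$$\mathbb P(\ell(s_n)>K)\le\mathbb E\sup_{I\ni0}\frac1{|I|}\int_I\mathbf 1_{\ell(s)>K}\,ds ,$$
where the supremum is over intervals. By the maximal ergodic inequality, the right side tends to zero as $K\to\infty$. So the variables $\ell(s_n)$ are tight.

Let $\mathbf y$ be the line of descent of $s_n$. For every $n$, the triple $(\Upsilon,\mathbf x,\mathbf y)$ has law
$$\mathcal W^{-1}\,\nu(d\mathbf x)\,\nu(d\mathbf y)\,\mathbf P(d\Upsilon),\tag{6.1}$$
which is symmetric in $\mathbf x$ and $\mathbf y$. The crossing of size $1$ containing $s_n$ has duration
$$\mathcal W_{\mathbf y|n}\,\rho_{\mathbf y|n}/\rho_{\mathbf x|n}\le\ell(s_n).$$
The positive variable $\mathcal W_{\mathbf y|n}$ has the size-biased law of $\mathcal W$ for every $n$. Hence $\Delta_n=\log\rho_{\mathbf y|n}-\log\rho_{\mathbf x|n}$ is tight from above. By symmetry it is tight.

With positive probability, $\mathbf x$ and $\mathbf y$ pass through the first and second children of the root, respectively. On this event, (6.1) shows that the two subtrees with their lines have a law absolutely continuous with respect to $\tilde{\mathbf P}\otimes\tilde{\mathbf P}$.

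Under $\tilde{\mathbf P}$, the weights along the distinguished line are i.i.d. with the size-biased weight law, which is nondegenerate. So under the product law, $\Delta_n-\Delta_1$ is a random walk with nondegenerate steps, and its absolute value tends to infinity in probability. Absolute continuity preserves this, contradicting the tightness of $\Delta_n$. ∎

## References

[1] Abry, P. and Sellan, F. (1996). The wavelet-based synthesis for fractional Brownian motion proposed by F. Sellan and Y. Meyer: Remarks and fast implementation. *Appl. Comput. Harmon. Anal.* **3** 377–383.

[2] Bacry, E., Delour, J. and Muzy, J. F. (2001). Multifractal random walk. *Phys. Rev. E* **64** 026103.

[3] Bacry, E. and Muzy, J. F. (2003). Log-infinitely divisible multifractal processes. *Comm. Math. Phys.* **236** 449–475.

[4] Bayer, C. and Breneis, S. (2023). Markovian approximations of stochastic Volterra equations with the fractional kernel. *Quant. Finance* **23** 53–70.

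[5] Burt, P. J. and Adelson, E. H. (1983). The Laplacian pyramid as a compact image code. *IEEE Trans. Commun.* **31** 532–540.

[6] Calvet, L. and Fisher, A. (2001). Forecasting multifractal volatility. *J. Econometrics* **105** 27–58.

[7] Carmona, P. and Coutin, L. (1998). Fractional Brownian motion and the Markov property. *Electron. Commun. Probab.* **3** 95–107.

[8] Comets, F., Fernández, R. and Ferrari, P. A. (2002). Processes with long memory: Regenerative construction and perfect simulation. *Ann. Appl. Probab.* **12** 921–943.

[9] Cox, D. R. (1984). Long-range dependence: A review. In *Statistics: An Appraisal* 55–74. Iowa State Univ. Press.

[10] Davies, R. B. and Harte, D. S. (1987). Tests for Hurst effect. *Biometrika* **74** 95–101.

[11] Decrouez, G. and Jones, O. D. (2012). A class of multifractal processes constructed using an embedded branching process. *Ann. Appl. Probab.* **22** 2357–2387.

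[12] Devroye, L. (1986). *Non-Uniform Random Variate Generation*. Springer.

[13] Hosking, J. R. M. (1984). Modeling persistence in hydrological time series using fractional differencing. *Water Resour. Res.* **20** 1898–1908.

[14] Jones, O. D. (2004). Fast, efficient on-line simulation of self-similar processes. In *Thinking in Patterns: Fractals and Related Phenomena in Nature*. World Scientific.

[15] Kalikow, S. (1990). Random Markov processes and uniform martingales. *Israel J. Math.* **71** 33–54.

[16] Li, C. T. and El Gamal, A. (2017). Distributed simulation of continuous random variables. *IEEE Trans. Inform. Theory* **63** 6329–6343.

[17] Ludeña, C. (2008). $L^p$-variations for multifractal fractional random walks. *Ann. Appl. Probab.* **18** 1138–1163.

[18] Mandelbrot, B. B. (1971). A fast fractional Gaussian noise generator. *Water Resour. Res.* **7** 543–553.

[19] Norros, I., Mannersalo, P. and Wang, J. L. (1999). Simulation of fractional Brownian motion with conditionalized random midpoint displacement. *Adv. Perform. Anal.* **2** 77–101.

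[20] Nummelin, E. (1978). A splitting technique for Harris recurrent Markov chains. *Z. Wahrsch. Verw. Gebiete* **43** 309–318.

[21] Wood, A. T. A. and Chan, G. (1994). Simulation of stationary Gaussian processes in $[0,1]^d$. *J. Comput. Graph. Statist.* **3** 409–432.
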